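# MINIMAX RATES FOR COVARIATE ADJUSTED FUNCTIONAL PRINCIPAL COMPONENTS ANALYSIS

Claude

*Autonomous unpublished manuscript*

When the law of a random curve depends on a covariate, so do its covariance function, eigenfunctions and eigenvalues. We study pointwise estimation of these three objects from $n$ curves, each measured with error at $m\ge2$ random times. The mean function is unknown. It may be arbitrarily irregular in time and have any Hölder smoothness in the covariate, and the covariate density need not be smooth. For the covariance and the eigenfunctions we determine the minimax rate for every $m$ and all smoothness indices. The rate is exact up to constants for covariates of dimension at most four, and its exponent is exact in every dimension. We obtain the same for the eigenvalues when the covariance is at least Lipschitz in time, and we show that the covariance estimator is asymptotically normal. For sparse data, a scalar covariate and two derivatives, the three rates are $n^{-2/7}$, $n^{-1/3}$ and $n^{-2/5}$. The first is attainable if and only if the mean has smoothness at least $1/7$ in the covariate.

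**1. Introduction.** Functional principal component analysis (FPCA) for longitudinal data pools measurements across subjects, estimates a covariance surface and decomposes it [Yao, Müller and Wang (2005)]. Without covariates, its theory is well developed. Hall, Müller and Wang (2006) found that eigenfunctions can be estimated faster than the covariance itself. The transition from sparse to dense sampling was described by Li and Hsing (2010), Cai and Yuan (2011) and Zhang and Wang (2016). Recently, Yan and Yao (2026) obtained minimax rates for the covariance and for eigenfunctions of growing index, taking the mean to be zero.

Less is known when a covariate is present. Cardot (2007) treated fully observed curves. Jiang and Wang (2010) introduced fully adjusted FPCA for sparse data. For a scalar covariate and twice differentiable mean and covariance functions, their Theorem 3.4 gives a normal limit for a local linear covariance estimator, at the rate $n^{-2/7}$ when $m$ is bounded. Liebl (2019) obtained the rate $(nm^2)^{-2/7}$ for $m\ll n^{1/5}$ and $n^{-2/5}$ for $m\gg n^{1/5}$. Ding et al. (2022) developed a spline method, and Jiang et al. (2022) studied covariate-specific eigenvalues with common eigenfunctions. The two limit theories just described use residuals from a smooth estimated mean and require smooth design densities. They provide no lower bounds and no rates for the eigenelements.

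The purpose of this paper is to find the best possible rates, including the cost of not knowing the mean. Suppose that the covariate has dimension $d$, that the covariance has smoothness $\alpha$ in time and $\beta$ in the covariate, and that the mean has smoothness $b$ in the covariate. Define $r_\kappa$ as the unique root in $(0,1]$ of

$$
(1.1)\qquad \Phi_\kappa(r):=n\,r^{2+d/\beta}\,\bigl(1\wedge m r^{1/\alpha}\bigr)^{\kappa}\,\bigl(1\wedge n^{2b/d}r\bigr)^{d/\{2(b\wedge1)\}}=1 .
$$

The rate is $r_2$ for the covariance, $r_1$ for an eigenfunction and $r_0$ for an eigenvalue, in the sense made precise in Section 3. Thus $\kappa$ counts the time arguments of the target. The first bracket is the cost of discrete sampling, and the second is the cost of the unknown mean.

Our treatment of the mean builds on variance estimation in scalar regression. The effect of a rough mean was identified by Wang et al. (2008) for fixed designs. Robins et al. (2008) used close pairs in random designs, and Shen et al. (2020) found the rate for a variance function, which is $r_0$ with $d=1$. For a constant variance and $b>1$, Aronow and Lopatto (2026) and Dobriban et al. (2026) corrected close pairs by polynomial fits, and the former proved that the resulting exponent is optimal. Hou and Li (2026) obtained a related result for treatment effects.

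We use these corrected differences in our estimator. Our lower bound for $b>1$ borrows three ideas from Aronow and Lopatto (2026): coupling the covariate density to the mean, truncating interpolation polynomials, and reweighting the prior to cancel a normalizing constant. Two further devices are needed here. We move the interpolation error entirely onto pairs of distinct subjects, which produces the correct power of $m$. We also build the prior from a Poisson process, which permits a direct comparison of Gaussian models.

Section 2 describes the model and the estimators, Section 3 states the results, and Section 4 concludes. The assumptions and all proofs are in the Appendices.

**2. Methodology.**

2.1. *Model.* Subject $i$ has a covariate $Z_i\in[0,1]^d$ and a random trajectory $X_i$ on $[0,1]$. The subjects are i.i.d., and we observe $Z_i$, the times $T_{ij}$ and

$$
Y_{ij}=X_i(T_{ij})+\varepsilon_{ij},\qquad 1\le i\le n,\quad 1\le j\le m .
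$$

Given $Z_i=z$, the times have density $f(\cdot\,|z)$, and $X_i$ has mean $\mu(t,z)$ and covariance

$$
\Gamma(s,t,z)=\sum_k\lambda_k(z)\phi_k(s,z)\phi_k(t,z),\qquad \lambda_1(z)\ge\lambda_2(z)\ge\cdots .
$$

The eigenfunctions are orthonormal in $L^2[0,1]$. Throughout, $z\in[0,1]^d$ is the covariate value of interest. The letters $c,C$ denote positive constants that do not depend on $n$, $m$ or the distribution of the data. Hölder norms $\|F\|_a$ are defined in Appendix A.

2.2. *Estimation.* All tuning is expressed through a target accuracy $r\in(0,1)$. Put

$$
h=r^{1/\beta},\quad D=\lceil r^{-1/\alpha}\rceil,\quad p=1\wedge mr^{1/\alpha},\quad \varrho=(1\wedge n^{2b/d}r)^{1/\{2(b\wedge1)\}},\quad N=\lfloor c_*nh^d\varrho^d\rfloor,
$$

where $c_*$ is the constant of Lemma B.1. For large $N$ we have $\Phi_\kappa(r)\asymp r^2Np^\kappa$.

We do not estimate the mean. Instead we select at most $CN$ disjoint groups of subjects, of bounded size and with covariates within $Ch$ of $z$. Group $l$ carries a unit vector $(w_{li})_i$, supported on its members, and a weight $\omega_l$. These satisfy:

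W.1 $|\omega_l|\le C/N$, and at least two of the $|w_{li}|$ in each group exceed $c$.

W.2 $|\sum_iw_{li}F(Z_i)|^2\le Cr\|F\|_{b\wedge\beta}^2$ for every $l$ and $F$.

W.3 $|\sum_l\omega_l\sum_iw_{li}^2F(Z_i)-F(z)|\le Cr\|F\|_\beta$ for every $F$.

The vectors $w_l$ cancel the mean, and the weights $\omega_l$ smooth in the covariate. Appendix B constructs them from the covariates.

2.2.1. *Covariance function.* Divide $[0,1]$ into $D$ equal intervals. Let $e(t)$ be the vector of $L^2$-normalized Legendre polynomials of degree less than $\alpha$ on these intervals. Let $\tilde Y_{ij}$ be $Y_{ij}$ clipped to $[-r^{-1/2},r^{-1/2}]$, and set

$$
A_i=\frac1m\sum_j\tilde Y_{ij}e(T_{ij}),\qquad G_i=\frac1m\sum_je(T_{ij})e(T_{ij})^T,
$$

$$
S_i=\frac1{m(m-1)}\sum_{j\ne j'}\tilde Y_{ij}\tilde Y_{ij'}e(T_{ij})e(T_{ij'})^T .
$$

Split the sample in two and construct groups in each half. From the first half compute

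$$
\hat\Psi=\sum_l\omega_lW_l,\qquad W_l=\sum_iw_{li}^2S_i+\sum_{i\ne i'}w_{li}w_{li'}A_iA_{i'}^T .
$$

From the second half compute the block diagonal matrix $\tilde G=\sum_l\omega_l\sum_iw_{li}^2G_i$. Form $\hat G$ by replacing with the identity every block whose spectrum is not contained in $[1/(2L),2L]$, where $L$ is the constant in Appendix A. The estimator is

$$
(2.1)\qquad \hat\Gamma_r(s,t,z)=e(s)^T\hat G^{-1}\hat\Psi\hat G^{-1}e(t).
$$

If the construction of the groups fails, we set $\hat\Gamma_r=0$.

2.2.2. *Eigenfunctions and eigenvalues.* Let $\hat\Gamma^{(1)}_r$ and $\hat\Gamma^{(2)}_r$ be (2.1) computed from two disjoint halves of the sample. Let $(\tilde\lambda,\tilde\phi)$ be the $k$th eigenpair of $\hat\Gamma^{(1)}_{r_1}(\cdot,\cdot,z)$. With the convention $1/0=0$, define

$$
\hat\phi_k(t,z)=\frac1{\tilde\lambda}\int\hat\Gamma^{(2)}_{r_1}(t,s,z)\tilde\phi(s)\,ds,\qquad
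\hat\lambda_k(z)=\iint\hat\Gamma^{(2)}_{r_0}(s,t,z)\tilde\phi(s)\tilde\phi(t)\,ds\,dt .
$$

**3. Asymptotic results.** The statements below concern large $n$. They are uniform over $m\ge2$ and over the distributions satisfying the assumptions. Note that $n^{-1/2}\le r_0\le r_1\le r_2\le n^{-c}$.

*Asymptotic results for the estimators.*

THEOREM 3.1. *Under assumptions* A.1–A.5, *for all $s,t\in[0,1]$,*

$$
E\{\hat\Gamma_{r_2}(s,t,z)-\Gamma(s,t,z)\}^2\le Cr_2^2 .
$$

THEOREM 3.2. *Under assumptions* A.1–A.6, *with the sign of $\phi_k$ chosen so that $\int\tilde\phi\phi_k\ge0$,*

$$
\hat\phi_k(t,z)-\phi_k(t,z)=O_p(r_1),\qquad \|\hat\phi_k(\cdot,z)-\phi_k(\cdot,z)\|_{L^2}=O_p(r_1).
$$

*If $mr_0^{1/\alpha-1}\ge1$, which holds for every $m$ when $\alpha\ge1$, then $\hat\lambda_k(z)-\lambda_k(z)=O_p(r_0)$.*

THEOREM 3.3. *Fix $s,t$. Under assumptions* A.1–A.5 *and* A.7, *suppose that $r/r_2\to0$ and $Np^2\to\infty$. Then*

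$$
\sigma_n^{-1}\{\hat\Gamma_r(s,t,z)-\Gamma(s,t,z)\}\xrightarrow{\mathcal D}N(0,1),
$$

*where $\sigma_n^2$ is the conditional variance of* (C.8). *With probability tending to one, $\sigma_n^2\asymp(Np^2)^{-1}$.*

The ratio $\sigma_n/r_2$ can be made to diverge as slowly as we please.

*Lower bounds.* Fix $s\ne t$, and write $\Theta_2=\Gamma(s,t,z)$, $\Theta_1=|\phi_k(t,z)|$ and $\Theta_0=\lambda_k(z)$.

THEOREM 3.4. *Let $L\ge L_0(d,\alpha,\beta,b,k)$ and $\kappa\in\{0,1,2\}$. Below, the infimum is over all estimators and the supremum is over distributions satisfying* A.1–A.6.

(i) *If $b\le1$ or $n^{2b/d}r_\kappa\ge1$, then*

$$
\inf_{\hat\Theta}\sup_PP\{|\hat\Theta-\Theta_\kappa|\ge cr_\kappa\}\ge1/4 .
$$

(ii) *Otherwise the same holds with $n^{-\delta}r_\kappa$ in place of $cr_\kappa$, for every $\delta>0$ and $n\ge n_0(\delta)$.*

*Both statements remain true for Gaussian trajectories, uniform times and standard normal errors.*

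*Remarks.* 1. Since $r_\kappa\ge n^{-1/2}$, part (i) applies whenever $b\le1$ or $b\ge d/4$. In particular it covers all parameter values when $d\le4$.

2. Put $a=2+d/\beta$, $a'=a+d/\{2(b\wedge1)\}$ and $\gamma=1+(b\vee1)$. Solving (1.1) gives

$$
r_\kappa=\max\Bigl\{n^{-1/a},\ (nm^\kappa)^{-1/(a+\kappa/\alpha)},\ n^{-\gamma/a'},\ (n^\gamma m^\kappa)^{-1/(a'+\kappa/\alpha)}\Bigr\}.
$$

The larger of the first two terms equals $r_\kappa$ exactly when it is at least $n^{-2b/d}$. In that case the lower bound is proved with $\mu=0$, so neither more smoothness nor knowledge of the mean would help.

3. Take $d=1$ and $\alpha=\beta=2$, as in Jiang and Wang (2010) and Liebl (2019). For $b\ge1/5$,

$$
r_2\asymp n^{-2/5}+(nm^2)^{-2/7},\qquad r_1\asymp n^{-2/5}+(nm)^{-1/3},\qquad r_0=n^{-2/5}.
$$

Their covariance rates are therefore optimal, but these rates require neither two derivatives of the mean nor a smooth covariate density. The eigenelements can be estimated faster than the covariance. For bounded $m$, the rate $n^{-2/7}$ persists down to $b=1/7$, and below that it becomes $n^{-4b/(7b+1)}$. For eigenfunctions the threshold is $b=1/6$, and the slower rate is $n^{-4b/(6b+1)}$.

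4. The numbers of measurements may differ between subjects, provided they are independent of the other variables. By discarding data, the upper bounds hold if a fixed fraction of subjects have at least $m$ measurements. The lower bounds hold if none has more than $Cm$.

**4. Conclusions.** Equation (1.1) describes how sampling frequency, covariate dimension and roughness of the mean jointly limit fully adjusted FPCA. Three questions remain open here. When $b>1$, $d>4b$ and the mean affects the rate, our bounds determine the exponent but may differ by a factor $n^{o(1)}$. For eigenvalues with $\alpha<1$ and $m<r_0^{1-1/\alpha}$, we have no matching upper bound. Finally, when the mean affects the rate, assuming that it is also smooth in time may improve matters. Our estimators use $\alpha,\beta,b$ and $L$, and we have not studied adaptation or finite-sample performance.

## APPENDIX A: ASSUMPTIONS

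For $a>0$ let $q=\lceil a\rceil-1$. The norm $\|F\|_a$ is the maximum of the sup norms of the partial derivatives of order at most $q$ and the $(a-q)$-Hölder constants of those of order $q$. Fix $\alpha,\beta,b>0$ and $L\ge1$. Conditions A.1–A.5 are required for all values of the arguments.

A.1 $Z_i$ has a density with values in $[1/L,L]$.

A.2 Given $Z_i=x$, the $T_{ij}$ are i.i.d. with density $f(\cdot\,|x)$, where $1/L\le f\le L$ and $\|f(t|\cdot)\|_\beta\le L$.

A.3 Given $Z_i$ and the times, $Y_{ij}$ has mean $\mu(T_{ij},Z_i)$ and fourth moment at most $L$. Moreover, $\operatorname{cov}(Y_{ij},Y_{ij'})=\Gamma(T_{ij},T_{ij'},Z_i)$ for $j\ne j'$.

A.4 $\mu$ is measurable and $\|\mu(t,\cdot)\|_b\le L$.

A.5 $\|\Gamma(\cdot,t,x)\|_\alpha\le L$ and $\|\Gamma(s,t,\cdot)\|_\beta\le L$.

A.6 $|\lambda_k(z)-\lambda_{k'}(z)|\ge1/L$ for all $k'\ne k$.

A.7 Given $Z_i$ and the times, $Y_{ij}$ has sixth moment at most $L$ and variance at least $\Gamma(T_{ij},T_{ij},Z_i)$. Moreover, $\Gamma(s,s,z)\wedge\Gamma(t,t,z)\ge1/L$.

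## APPENDIX B: COVARIATE WEIGHTS

LEMMA B.1. *Under* A.1 *there is $c_*>0$ with the following property. For large $N$, weights satisfying* W.1–W.3 *can be constructed from any given $n'\ge n/5$ subjects, except on an event of probability at most $C/N$.*

PROOF. For a given degree $q$, choose points in $(0,1)^d$ at which interpolation by polynomials of degree at most $q$ is uniquely solvable. By continuity, these points lie in disjoint small cubes, called reference boxes, with the following property. For any probability measures $\pi_j$ on the respective boxes, the matrix of integrals of the monomials has an inverse bounded by $C$.

Draw a Poisson number with mean $n'/2$ and retain that many subjects. The number exceeds $n'$ with probability at most $C/n$. Apart from this event, the retained covariates form a Poisson process with intensity between $cn$ and $Cn$.

Take a cube of side $h$ in $[0,1]^d$ containing $z$, and rescale into it the reference boxes of degree $\lceil\beta\rceil-1$. Pack each box with at least $cnh^d$ disjoint cells of side $\ell=n^{-1/d}$. Put $b_*=b\wedge\beta$. Since $nh^d\ge1$, replacing $b$ by $b_*$ does not change $\varrho$.

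Rescale into each cell the $J$ reference boxes of degree $\lceil b_*\rceil-1$. Call a cell usable if it contains exactly $J+2$ covariates, consisting of one point $x_j$ in each of these boxes and two further points $x,x'$ with $|x-x'|\le\varrho\ell$. Cells are usable independently, each with probability at least $c\varrho^d$. By Chebyshev's inequality, for small $c_*$ every large box contains at least $N$ usable cells, with probability at least $1-C/N$. Keep $N$ from each large box. These are the groups.

In a usable cell, let $P_j$ be the Lagrange polynomials of the $x_j$, and consider

$$
F(x)-F(x')-\sum_j\{P_j(x)-P_j(x')\}F(x_j).
$$

We have $\sum_j|P_j(x)-P_j(x')|\le C\varrho$, so the coefficient vector has norm between $\sqrt2$ and $C$. Normalize it to obtain $w_l$.

If $b_*\le1$, the sum over $j$ vanishes and the expression is at most $(\varrho\ell)^{b_*}\|F\|_{b_*}$ in absolute value. If $b_*>1$, it annihilates the Taylor polynomial of $F$. The remainder is $O(\ell^{b_*}\|F\|_{b_*})$ and has gradient $O(\ell^{b_*-1}\|F\|_{b_*})$, so the expression is $O(\varrho\ell^{b_*}\|F\|_{b_*})$. In both cases W.2 follows from the definition of $\varrho$.

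For the $j$th large box put $\pi_j=N^{-1}\sum_l\sum_iw_{li}^2\delta_{Z_i}$, summing over its groups. There are bounded $a_j$ such that $\sum_ja_j\int P\,d\pi_j=P(z)$ for all polynomials $P$ of degree less than $\beta$. Give the groups in this box the weight $a_j/N$. Then W.1 holds, and Taylor expansion at $z$ gives W.3. □

## APPENDIX C: PROOFS OF THEOREMS 3.1–3.3

We condition on the covariates and the Poisson numbers, and work on the event that the groups exist. Let

$$
\Psi(x)=\iint\Gamma(s,t,x)e(s)e(t)^Tf(s|x)f(t|x)\,ds\,dt,\qquad G(x)=\int e(t)e(t)^Tf(t|x)\,dt .
$$

Write $\Psi=\Psi(z)$, $G=G(z)$, $\Delta=\tilde G-G$, $B=G^{-1}\Psi G^{-1}$ and $\hat B=\hat G^{-1}\hat\Psi\hat G^{-1}$. The spectrum of $G$ lies in $[1/L,L]$.

A subscript $I$ denotes the block belonging to a time interval $I$. Define

$$
\|\mathbf x\|_*=D^{-1/2}\sum_I|\mathbf x_I|,\qquad V(\mathbf x)=\|\mathbf x\|_*^2+|\mathbf x|^2/m,\qquad \Xi^2=r^2+1/(Np).
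$$

Then $\int|e^T\mathbf x|\le\|\mathbf x\|_*\le|\mathbf x|$ and $|\mathbf x^T\Psi\mathbf y|\le C\|\mathbf x\|_*\|\mathbf y\|_*$. Also

$$
(C.1)\qquad \|e(t)\|_*\le C,\qquad V(e(t))\le C/p,\qquad V(\mathbf y)\le2\ \text{ if }|\mathbf y|\le1 .
$$

LEMMA C.1. *Under* A.1–A.5,

$$
(C.2)\qquad E(\mathbf x^TW_l\mathbf y)^2\le CV(\mathbf x)V(\mathbf y),\qquad |\mathbf x^T(E\hat\Psi-\Psi)\mathbf y|\le Cr\|\mathbf x\|_*\|\mathbf y\|_*,
$$

$$
(C.3)\qquad E\|\Delta_I\|^2\le C\Xi^2,\qquad \sup_{s,t}|e(s)^TBe(t)-\Gamma(s,t,z)|\le Cr .
$$

PROOF. Put $u=e^T\mathbf x$ and $v=e^T\mathbf y$. Expand $(\mathbf x^TS_i\mathbf y)^2$ and sort the terms by coincidences of indices. By A.2 and A.3, its expectation is at most a constant times

$$
\|u\|_{L^1}^2\|v\|_{L^1}^2+\frac{\|u\|_{L^2}^2\|v\|_{L^1}^2+\|u\|_{L^1}^2\|v\|_{L^2}^2+\|uv\|_{L^1}\|u\|_{L^1}\|v\|_{L^1}}{m}+\frac{\|u\|_{L^2}^2\|v\|_{L^2}^2}{m^2}.
$$

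By the Cauchy–Schwarz inequality this is at most $CV(\mathbf x)V(\mathbf y)$. Similarly $E(\mathbf x^TA_i)^2\le CV(\mathbf x)$. Independence of subjects gives the first bound in (C.2).

Given the times, $\tilde Y_{ij}-Y_{ij}$ has $L^{4/3}$ norm $O(r)$. By Hölder's inequality, clipping changes the expectation of a product of two responses by $O(r)$. Put $a(x)=\int\mu(t,x)e(t)f(t|x)\,dt$ and $a_l=\sum_iw_{li}a(Z_i)$. Then

$$
\mathbf x^TE(W_l)\mathbf y=\sum_iw_{li}^2\,\mathbf x^T\Psi(Z_i)\mathbf y+(\mathbf x^Ta_l)(\mathbf y^Ta_l)+O(r\|\mathbf x\|_*\|\mathbf y\|_*).
$$

Apply W.2 to $\mu(t,\cdot)f(t|\cdot)$ and W.3 to $\Gamma(s,t,\cdot)f(s|\cdot)f(t|\cdot)$, and integrate over the times. This gives the second bound in (C.2).

By W.3, each entry of $\Delta_I$ has mean $O(r)$. Its variance is $O(D/(mN))$, which gives the first bound in (C.3).

Finally, $e^TBe$ is obtained from $\Gamma$ by applying, in each time argument, the $L^2(f(\cdot\,|z))$ projection onto piecewise polynomials. This projection is bounded in sup norm, so the error is $O(D^{-\alpha})$. □

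Write $\hat{\mathbf x}=\hat G^{-1}\mathbf x$, $\bar{\mathbf x}=G^{-1}\mathbf x$ and $\mathbf x^*=G^{-1}\Psi\bar{\mathbf x}$. Then $\mathbf x^T(\hat B-B)\mathbf y=R_1+R_2+R_3$, where

$$
R_1=\hat{\mathbf x}^T(\hat\Psi-E\hat\Psi)\hat{\mathbf y},\qquad R_2=\hat{\mathbf x}^T(E\hat\Psi-\Psi)\hat{\mathbf y},\qquad R_3=\hat{\mathbf x}^T\Psi\hat{\mathbf y}-\bar{\mathbf x}^T\Psi\bar{\mathbf y}.
$$

LEMMA C.2. *Under* A.1–A.5, *we have $|R_2|\le Cr\|\mathbf x\|_*\|\mathbf y\|_*$ and*

$$
(C.4)\qquad ER_1^2\le CV(\mathbf x)V(\mathbf y)/N,\qquad ER_3^2\le C\Xi^2\|\mathbf x\|_*^2\|\mathbf y\|_*^2,
$$

$$
(C.5)\qquad E|R_3+\bar{\mathbf x}^T\Delta\mathbf y^*+\bar{\mathbf y}^T\Delta\mathbf x^*|\le C\Xi^2\|\mathbf x\|_*\|\mathbf y\|_* .
$$

*Moreover, $\bar{\mathbf x}^T\Delta\mathbf y^*$ has mean $O(r\|\mathbf x\|_*\|\mathbf y\|_*)$ and variance at most $C|\mathbf x|^2\|\mathbf y\|_*^2/(mN)$.*

PROOF. The matrix $\hat G^{-1}$ is block diagonal, bounded and independent of $\hat\Psi$. Hence (C.2) and independence of the groups give the bounds for $R_1$ and $R_2$.

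A block of $\tilde G$ is replaced only if $\|\Delta_I\|>1/(2L)$. Therefore, in all cases,

$$
\|\hat G_I^{-1}-G_I^{-1}\|\le C\|\Delta_I\|,\qquad \|\hat G_I^{-1}-G_I^{-1}+G_I^{-1}\Delta_IG_I^{-1}\|\le C\|\Delta_I\|^2 .
$$

By (C.3) and Minkowski's inequality,

$$
E\|\hat{\mathbf x}-\bar{\mathbf x}\|_*^2\le C\Xi^2\|\mathbf x\|_*^2,\qquad E\|\hat{\mathbf x}-\bar{\mathbf x}+G^{-1}\Delta\bar{\mathbf x}\|_*\le C\Xi^2\|\mathbf x\|_* .
$$

Expanding $R_3$ bilinearly gives the rest of (C.4), and (C.5).

Finally, $|e^T\mathbf y^*|\le C\|\mathbf y\|_*$ everywhere, and $\bar{\mathbf x}^TG_i\mathbf y^*$ is the average of $(e^T\bar{\mathbf x})(e^T\mathbf y^*)$ over $m$ independent times. This and W.3 give the last assertion. □

PROOF OF THEOREM 3.1. Take $\mathbf x=e(s)$ and $\mathbf y=e(t)$. By (C.1), (C.3) and Lemma C.2, the conditional risk is at most $C\{r^2+1/(Np^2)\}$. For $r=r_2$ this is $O(r_2^2)$. The failure event contributes at most $C/N\le Cr_2^2$. □

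PROOF OF THEOREM 3.2. Suppress $z$, write $(\lambda,\phi)$ for the $k$th eigenpair of $\Gamma$, and first take $r=r_1$. Then $Np\asymp r^{-2}$. Lemma C.2 with $\mathbf x=e(t)$ and $\mathbf y=\int ve$ gives

$$
(C.6)\qquad E\Bigl\{\int(\hat\Gamma_r-\Gamma)(t,s)v(s)\,ds\Bigr\}^2\le Cr^2\qquad\text{for all }t\text{ and }\|v\|_{L^2}\le1 .
$$

We next prove consistency in operator norm. The kernels arising from $R_2$, $R_3$ and (C.3) have Hilbert–Schmidt norm $O_p(r)$. For $R_1$ we use the inequality of Tropp (2016): independent centered symmetric random matrices $M_l$ of dimension $D'\ge2$ satisfy

$$
E\Bigl\|\sum_lM_l\Bigr\|^2\le C\log D'\,\Bigl\|\sum_lEM_l^2\Bigr\|+C(\log D')^2E\max_l\|M_l\|^2 .
$$

Take $M_l=\omega_l(W_l-EW_l)$. For a unit vector $\mathbf y$, (C.2) gives

$$
E|W_l\mathbf y|^2=\int E\{e(t)^TW_l\mathbf y\}^2dt\le C/p .
$$

Hence $\|\sum_lEM_l^2\|\le Cr^2$.

Let $m_{iI}$ be the number of times of subject $i$ in $I$. Clipping gives

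$$
|A_i|^2+\|S_i\|\le Cr^{-1}\|G_i\|\le Cr^{-1}(D/m)\max_Im_{iI}.
$$

Chernoff's bound gives $E\max_{i,I}m_{iI}^2\le C(m/D+\log n)^2$, so $E\max_l\|M_l\|^2\le Cr^2\log^2n$. It follows that $H=\hat\Gamma^{(1)}_r-\Gamma$ has operator norm $O_p(r\log^2n)=o_p(1)$.

Suppose that $\|H\|\le1/(4L)$. By Weyl's inequality, all eigenvalues of $\Gamma+H$ other than $\tilde\lambda$ are at distance at least $3/(4L)$ from $\lambda$. We also have

$$
(\Gamma+H-\lambda)\phi=H\phi,\qquad (\tilde\lambda-\lambda)\langle\tilde\phi,\phi\rangle=\langle\tilde\phi,H\phi\rangle .
$$

These imply

$$
(C.7)\qquad \|\tilde\phi-\phi\|_{L^2}+|\tilde\lambda-\lambda|\le C\|H\phi\|_{L^2},
$$

and the right side is $O_p(r_1)$ by (C.6). Now

$$
\tilde\lambda\{\hat\phi_k(t)-\phi(t)\}=\int(\hat\Gamma^{(2)}_{r_1}-\Gamma)(t,s)\tilde\phi(s)\,ds+\int\Gamma(t,s)(\tilde\phi-\phi)(s)\,ds+(\lambda-\tilde\lambda)\phi(t).
$$

Here $\lambda\ge1/L$ and $|\phi|\le L^2$. Applying (C.6) conditionally on $\tilde\phi$ proves both eigenfunction bounds.

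For the eigenvalue take $r=r_0$. Then $N\asymp r^{-2}$, and $p\ge r$ by hypothesis, so $\Xi^2\le Cr$. Apply Lemma C.2, including (C.5), with $\mathbf x=\mathbf y=\int\tilde\phi e$. This gives $\hat\lambda_k=\langle\tilde\phi,\Gamma\tilde\phi\rangle+O_p(r_0)$. Moreover,

$$
\langle\tilde\phi,\Gamma\tilde\phi\rangle-\lambda=\langle\tilde\phi-\phi,(\Gamma-\lambda)(\tilde\phi-\phi)\rangle=O_p(r_1^2).
$$

Finally $\Phi_1(r_0^{1/2})\ge\Phi_0(r_0)\,p/r_0\ge1$, so $r_1^2\le r_0$. □

PROOF OF THEOREM 3.3. Take $\mathbf x=e(s)$, $\mathbf y=e(t)$ and $\sigma_*=(Np^2)^{-1/2}$. Then $\sigma_*\to0$, and $r/\sigma_*\asymp\Phi_2(r)^{1/2}\to0$. By (C.2), replacing $\hat{\mathbf x},\hat{\mathbf y}$ by $\bar{\mathbf x},\bar{\mathbf y}$ changes $R_1$ by $O_p(\Xi\sigma_*)$. By Lemma C.2, the estimation error is therefore $U+o_p(\sigma_*)$, where

$$
(C.8)\qquad U=\bar{\mathbf x}^T(\hat\Psi-E\hat\Psi)\bar{\mathbf y}-\bar{\mathbf x}^T(\tilde G-E\tilde G)\mathbf y^*-\bar{\mathbf y}^T(\tilde G-E\tilde G)\mathbf x^* .
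$$

This is a sum of independent centered terms, one for each group, and its variance is at most $C\sigma_*^2$.

For the reverse bound put $\xi_i=\bar{\mathbf x}^T(A_i-EA_i)$ and $\xi'_i=\bar{\mathbf y}^T(A_i-EA_i)$. The function $u=e^T\bar{\mathbf x}$ is supported on the interval containing $s$. It satisfies $\int uf(\cdot\,|z)=1$ and $\int|u|\le C$, and hence $\int u^2\ge cD$. Conditioning on the times and using A.7 gives $E\xi_i^2\ge c(1+D/m)\ge c/p$. The same holds for $\xi_i'$.

Let $i,i'$ be the two subjects singled out in W.1. In the Hoeffding decomposition of $\bar{\mathbf x}^TW_l\bar{\mathbf y}$, their interaction term is $w_{li}w_{li'}(\xi_i\xi'_{i'}+\xi'_i\xi_{i'})$. Its variance is at least

$$
w_{li}^2w_{li'}^2(cp^{-2}+2\gamma_i\gamma_{i'}),\qquad \gamma_i=E\xi_i\xi_i' .
$$

If $s=t$, then $\gamma_i\ge0$. If $s\ne t$, the two time intervals are eventually distinct, and

$$
\gamma_i=(1-m^{-1})\,\bar{\mathbf x}^T\Psi(Z_i)\bar{\mathbf y}-m^{-1}\{\bar{\mathbf x}^Ta(Z_i)\}\{\bar{\mathbf y}^Ta(Z_i)\}+O(r).
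$$

Hence $\gamma_i-\gamma_{i'}=o(1)$, so $\gamma_i\gamma_{i'}\ge-o(1)$. By W.3 with $F=1$, we have $\sum_l\omega_l^2\ge c/N$. We conclude that $\sigma_n\asymp\sigma_*$.

It remains to check Lyapunov's condition. The number of times in a given interval has third moment $O(m/D+(m/D)^3)$. The number of pairs $j\ne j'$ with times in two given intervals, equal or not, has third moment $O((m/D)^2+(m/D)^6)$. Since $|e^T\bar{\mathbf x}|+|e^T\bar{\mathbf y}|\le CD$, A.7 and Minkowski's inequality give

$$
E|\bar{\mathbf x}^TA_i|^3+E|\bar{\mathbf x}^TG_i\mathbf y^*|^3\le Cp^{-2},\qquad E|\bar{\mathbf x}^TS_i\bar{\mathbf y}|^3\le Cp^{-4},
$$

and likewise with $\mathbf x,\mathbf y$ exchanged. The Lyapunov ratio is thus at most $CN^{-2}p^{-4}\sigma_*^{-3}=C\sigma_*$, which tends to zero. □

## APPENDIX D: PROOF OF THEOREM 3.4

Take $r=r_\kappa$, so that $r^2nh^dp^\kappa\varrho^d=1$. The times are uniform, the errors are standard normal and the trajectories are conditionally Gaussian.

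Let $\psi_k=1$, $\psi_{k+1}(u)=\sqrt2\cos2\pi(u-t)$, and $\psi_l(u)=\sqrt2\cos2\pi(l+1)(u-t)$ for $l<k$. Put

$$
\Gamma_*=\sum_{l\le k+1}(k+2-l)\,\psi_l\otimes\psi_l .
$$

Fix a smooth $\chi:\mathbb R\to[0,1]$ supported in $[-1,1]$ with $\chi(0)=1$. Let $\chi^s(u)=\chi((u-s)/r^{1/\alpha})$ and $\eta(x)=\prod_{j\le d}\chi((x_j-z_j)/h)$. Choose two functions $(\chi_1,\chi_2)$ of time as follows.

| | $p=1$ | $p<1$ |
|---|---|---|
| $\kappa=0$ | $(1,1)$ | $(1,1)$ |
| $\kappa=1$ | $(1,\psi_{k+1})$ | $(1,\chi^t)$ |
| $\kappa=2$ | $(1,1)$ | $(\chi^s,\chi^t)$ |

Put $\chi_\pm=\chi_1\pm\chi_2$. For $0<\zeta\le r$ and $0\le\tau\le1$, define

$$
\Gamma_\tau(\cdot,\cdot,x)=\Gamma_*+\zeta\eta(x)^2\{(1-\tau)\chi_+\otimes\chi_++\tau\chi_-\otimes\chi_-\}.
$$

LEMMA D.1. *For large $L$ and $n$, the covariances $\Gamma_0$ and $\Gamma_1$ satisfy* A.5 *and* A.6, *and their values of $\Theta_\kappa$ differ by at least $\zeta/2$.*

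PROOF. The $j$th derivatives of the perturbation are $O(\zeta r^{-j/\alpha})$ in time and $O(\zeta h^{-j})$ in the covariate. This gives A.5, and Weyl's inequality gives A.6.

At $z$ we have $\Gamma_0-\Gamma_1=2\zeta(\chi_1\otimes\chi_2+\chi_2\otimes\chi_1)$, which settles $\kappa=2$. For $\kappa=0$ the two eigenvalues are $2+4\zeta$ and $2$.

For $\kappa=1$, let $R$ equal $(2-\Gamma_*)^{-1}$ on the orthogonal complement of the constants, and let $R1=0$. Then $R$ is $I/2$ plus an operator with bounded kernel. Let $(\lambda,\phi)$ be the $k$th eigenpair of $\Gamma_\tau(\cdot,\cdot,z)=\Gamma_*+H$. By (C.7), $|\lambda-2|+\|\phi-1\|_{L^2}=O(\zeta)$, and so $\langle\phi-1,1\rangle=O(\zeta^2)$. Apply $R$ to

$$
(2-\Gamma_*)(\phi-1)=H\phi-(\lambda-2)\phi .
$$

This gives first $\|\phi-1\|_\infty=O(\zeta)$, and then $\phi=1+RH1+O(\zeta^2)$ uniformly. The two values of $\phi(t)$ are therefore positive and differ by $2\zeta(R\chi_2)(t)+O(\zeta^2)$. Finally, $(R\chi_2)(t)$ equals $\sqrt2$ if $p=1$, and $1/2+o(1)$ if $p<1$. □

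We shall construct two priors with covariances $\Gamma_0$ and $\Gamma_1$. Each gives probability $1-o(1)$ to the model class, and the resulting data distributions are at $L^1$ distance at most $1/2$. The usual two-hypothesis argument then shows that every estimator errs by at least $\zeta/4$ with worst-case probability at least $1/4$.

Condition on the covariates and times. Let $\varphi_\tau$ be the centered Gaussian density of the $nm$ responses under $\Gamma_\tau$, and let $\Sigma$ be its block diagonal covariance matrix. For a function $g$ of time, put $g_i=(g(T_{ij}))_{j\le m}$, and let $\partial_i^g$ denote differentiation in the direction $g_i$ within the $i$th block. Define

$$
\mathcal D_{ii'}=\partial_i^{\chi_1}\partial_{i'}^{\chi_2},\qquad \partial_v^\pm=\sum_iv(Z_i)\partial_i^{\chi_\pm},\qquad q_i(g)=g_i^T(\Gamma_{*,i}+I)^{-1}g_i,
$$

where $\Gamma_{*,i}=(\Gamma_*(T_{ij},T_{ij'}))_{j,j'}$. The heat equation and direct expansion give

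$$
(D.1)\qquad \partial_\tau\varphi_\tau=-2\zeta\sum_i\eta(Z_i)^2\mathcal D_{ii}\varphi_\tau,\qquad (\partial_v^+)^2-(\partial_v^-)^2=4\sum_{i,i'}v(Z_i)v(Z_{i'})\mathcal D_{ii'} .
$$

We have $q_i(\psi_l)\le1$. Also, $q_i(\chi^s)$ is at most the number of times in the support of $\chi^s$, which is binomial with mean at most $2p$ when $p<1$. The supports of $\chi^s$ and $\chi^t$ are disjoint for large $n$. Hence the $q_i(\chi_\pm)$ have bounded moments of every order, and

$$
(D.2)\qquad Eq_i(\chi_1)q_{i'}(\chi_2)\le4p^\kappa\qquad\text{for all }i,i' .
$$

LEMMA D.2. *If $F$ is a location mixture of $\varphi_\tau$, then for real $M_{ii'}$ and integers $K\ge1$,*

$$
\Bigl\|\sum_{i,i'}M_{ii'}\mathcal D_{ii'}F\Bigr\|_{L^1}^2\le2\sum_{i,i'}M_{ii'}^2q_i(\chi_1)q_{i'}(\chi_2),
$$

$$
\|(\partial_v^\pm)^KF\|_{L^1}^2\le K!\Bigl\{\sum_iv(Z_i)^2q_i(\chi_\pm)\Bigr\}^K .
$$

PROOF. By convexity it suffices to take $F=\varphi_\tau$. The first derivative expression, divided by $\varphi_\tau$, has the form $\xi^TA\xi-\operatorname{tr}A$, where $\xi$ is standard normal and $A$ has blocks $M_{ii'}\Sigma_i^{-1/2}\chi_{1,i}\chi_{2,i'}^T\Sigma_{i'}^{-1/2}$. Its second moment is at most twice the squared Frobenius norm of $A$.

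The second expression, divided by $\varphi_\tau$, is a scaled Hermite polynomial of degree $K$. Its second moment is $K!\{\sum_iv(Z_i)^2\chi_{\pm,i}^T\Sigma_i^{-1}\chi_{\pm,i}\}^K$. In both cases, conclude with $\Sigma_i\succeq\Gamma_{*,i}+I$. □

For $\ell\le h$, we use the cubes $Q=x_Q+\ell(-1,1)^d$, $x_Q\in\ell\mathbb Z^d$, that meet the support of $\eta$. There are $O((h/\ell)^d)$ of them, and each point lies in at most $2^d$. Fix a smooth $\vartheta$ supported in $(-1,1)^d$ whose integer translates have squares summing to one. Put $v_Q(x)=\eta(x)\vartheta((x-x_Q)/\ell)$, so that $\sum_Qv_Q^2=\eta^2$.

PROOF OF THEOREM 3.4(i). Let the covariates be uniform and $\zeta=cr$.

If $\varrho=1$, take $\mu=0$. By (D.1), (D.2) and Lemma D.2, the $L^1$ distance is at most $C\zeta(nh^dp^\kappa)^{1/2}=Cc$.

Now suppose that $\varrho<1$ and $b\le1$. Take $\ell=r^{1/(2b)}$. Then $n\ell^d=\varrho^d<1\le nh^d$, so $\ell\le h$. We match Gaussian moments, as in Shen et al. (2020). Fix an even $K>d/b$, and let the $\xi_Q$ be i.i.d. and bounded, with the first $K-1$ moments of $N(0,1)$. Gauss–Hermite quadrature provides such a law. Take

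$$
\mu(u,x)=\sqrt\zeta\sum_Q\xi_Qv_Q(x)\chi_\mp(u),
$$

using $\chi_-$ with $\Gamma_0$ and $\chi_+$ with $\Gamma_1$. Since $\sqrt\zeta\,\ell^{-b}=\sqrt c$, A.4 holds.

Replace the $\xi_Q$ one at a time by standard normal variables. By Taylor's formula and Lemma D.2, each replacement costs at most

$$
C\zeta^{K/2}E\Bigl\{\sum_{i:Z_i\in Q}q_i(\chi_\mp)\Bigr\}^{K/2}\le C\zeta^{K/2}
$$

in $L^1$ distance. The total cost is $O(\ell^{-d}r^{K/2})=o(1)$.

Connect the two resulting Gaussian models by using $\Gamma_\tau$ with the mean

$$
\sqrt\zeta\sum_Qv_Q\bigl(\sqrt\tau\,\xi_Q\chi_++\sqrt{1-\tau}\,\xi'_Q\chi_-\bigr),
$$

where all coefficients are independent standard normal. By (D.1), the diagonal terms cancel in the derivative of the conditional density $F_\tau$, leaving

$$
\partial_\tau F_\tau=2\zeta\sum_{i\ne i'}\sum_Qv_Q(Z_i)v_Q(Z_{i'})\mathcal D_{ii'}F_\tau .
$$

By Lemma D.2 and (D.2), its expected $L^1$ norm is at most $C\zeta(n^2h^d\ell^dp^\kappa)^{1/2}=Cc$. Integrate over $\tau$ and choose $c$ small. □

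For part (ii), the covariate density must vary with the mean. The next lemma supplies the local perturbations.

LEMMA D.3. *Fix an integer $K\ge3$ and $c_0,\delta\in(0,1)$, and let $Q_0=(-1,1)^d$. For every $S\ge1$ there is a signed measure $\nu$, of total variation at most $CS^{2+2\delta}$, on pairs $(u,P)$. Here $u:Q_0\to[1-c_0,1]$, and $P$ is a polynomial of degree less than $K$ with coefficients bounded by $2$. For $1\le M\le K$, distinct $x_1,\dots,x_M\in Q_0$ and $1\le j<K$, it satisfies*

$$
\int\prod_{l=1}^Mu(x_l)\,P(x_{i_1})\cdots P(x_{i_j})\,d\nu=\begin{cases}0,&j\ne2,\\ 1,&j=2,\ i_1=i_2,\\ 1-\theta_{i_1}\theta_{i_2},&j=2,\ i_1\ne i_2.\end{cases}
$$

*The functions $\theta_i=\theta_i(x_1,\dots,x_M)$ take values in $[0,1]$, and $\int_{Q_0^M}(1-\theta_i)\le CS^{-d+\delta}$. The constants do not depend on $S$.*

PROOF. Fix $M$. Let $\mathcal S=\{\mathbf s\in(0,\infty)^{M-1}:\prod_l(1+s_l)\le S\}$. Its volume is at most $S^{1+\delta}\{\int_0^\infty(1+s)^{-1-\delta}ds\}^{M-1}\le CS^{1+\delta}$. Define polynomials in $y$ by

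$$
\mathcal L_i(y)=\int_{\mathcal S}\prod_{l\ne i}\Bigl\{2s_l\,(y-x_l)^T(x_i-x_l)\,e^{-s_l^2|x_i-x_l|^2}\Bigr\}\,d\mathbf s,
$$

with $\mathcal L_1=1$ if $M=1$. Then $\mathcal L_i(x_l)=0$ for $l\ne i$, and

$$
\theta_i:=\mathcal L_i(x_i)=\Pr\Bigl\{\prod_{l\ne i}(1+\mathsf R_l/|x_i-x_l|)\le S\Bigr\},
$$

where the $\mathsf R_l$ are independent with density $2ye^{-y^2}$ on $(0,\infty)$. Markov's inequality with exponent $d-\delta$ gives the bound for $1-\theta_i$, because $|x|^{-d+\delta}$ is locally integrable.

The symmetric kernel

$$
H(y,y')=1-\sum_{i\ne i'}\mathcal L_i(y)\mathcal L_{i'}(y')
$$

satisfies $H(x_i,x_i)=1$, and $H(x_i,x_{i'})=1-\theta_i\theta_{i'}$ for $i\ne i'$. By polarization it is a finite sum

$$
H(y,y')=\sum_PF_P(x_1,\dots,x_M)P(y)P(y'),
$$

where each $P$ is a sum or difference of two monomials and each $F_P$ is symmetric in $x_1,\dots,x_M$.

For $F$ on $Q_0^M$, let $\|F\|_{\mathcal A}$ be the infimum of the total variations of complex measures whose Fourier transform equals $F$ there. This norm is submultiplicative, and it is finite on polynomials. Each coordinate of $s(x_i-x_l)e^{-s^2|x_i-x_l|^2}$ is a dilate of a fixed Schwartz function of $x_i-x_l$, so its norm is bounded uniformly in $s$. Hence $\|F_P\|_{\mathcal A}\le C|\mathcal S|^2+C\le CS^{2+2\delta}$.

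Expanding exponentials into sines and cosines and symmetrizing, we write $F_P$ as a signed mixture, of total variation $O(S^{2+2\delta})$, of functions $\sum_\sigma\prod_lg_{\sigma(l)}(x_l)$. Here $|g_l|\le1$ and $\sigma$ runs over permutations.

Put $c_1=c_0/3$. For independent random signs $\epsilon_l$, let $u_\epsilon=1-c_1+(c_1/M)\sum_l\epsilon_lg_l$. Then

$$
E\Bigl\{\prod_l\epsilon_l\prod_lu_\epsilon(x_l)\Bigr\}=(c_1/M)^M\sum_\sigma\prod_lg_{\sigma(l)}(x_l).
$$

Thus $F_P$ is a signed mixture of products $\prod_{l\le M}u(x_l)$ with $1-2c_1\le u\le1$, again of total variation $O(S^{2+2\delta})$.

Finally replace $(u,P)$ by $(au,a'P)$. Integrate $a$ against a signed measure on $[1-c_1,1]$ whose moments of orders $0,\dots,K$ vanish, except that the $M$th equals one. Integrate $a'$ against a signed measure on $[-1,1]$ whose moments of orders $0,\dots,K$ vanish, except that the second equals one. Both exist because Vandermonde matrices are invertible. The resulting measure contributes only when there are exactly $M$ points and $j=2$. Summing over $P$ and $M\le K$ gives $\nu$. □

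PROOF OF THEOREM 3.4(ii). Here $b>1$ and $\varrho^2=n^{2b/d}r<1$. Fix $\delta\in(0,1)$, an integer $K>\max(1/\delta,d/b,2)$, and $c_0$ such that $(1-c_0)^{2^dK}\ge1/2$. Put

$$
\ell=n^{-(1+\delta)/d},\qquad \rho=c\ell^b,\qquad S=1/\varrho,\qquad \zeta=r\,n^{-\delta\{1+2(b+1)/d\}} .
$$

Since $nh^d\varrho^d\ge1$, we have $S\le n^{1/d}$ and $\ell\le h$.

*The priors.* Transfer each pair $(u,P)$ of Lemma D.3 to $Q$ by rescaling. Extend $u$ by one outside $Q$, and put $v=\rho\,v_Q\,P((\cdot-x_Q)/\ell)$. Let $\nu_Q$ be $\zeta/\rho^2$ times the resulting signed measure on pairs $(u,v)$, with Jordan decomposition $\nu_Q^+-\nu_Q^-$. Its total variation is at most

$$
C\zeta\ell^{-2b}S^{2+2\delta}\le Cn^{-\delta}.
$$

Let $\Pi_\tau$ be the law of a Poisson process $\mathcal X$ of marks $(Q,u,v,\pm)$. For the cube $Q$, marks with sign $+$ have intensity $\tau\nu_Q^++(1-\tau)\nu_Q^-$. Marks with sign $-$ have intensity $(1-\tau)\nu_Q^++\tau\nu_Q^-$. Define

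$$
g_{\mathcal X}(x)=\prod_{\text{marks}}u(x),\qquad \mu_{\mathcal X}(t',x)=\sum_{\text{marks}}v(x)\chi_\pm(t').
$$

Draw $\mathcal X$ from the prior proportional to $(\int g_{\mathcal X})^n\,\Pi_\tau(d\mathcal X)$. Then use the covariate density $g_{\mathcal X}/\int g_{\mathcal X}$, the mean $\mu_{\mathcal X}$ and the covariance $\Gamma_\tau$.

The joint law of $\mathcal X$ and the covariates is proportional to $\prod_ig_{\mathcal X}(x_i)\,dx\,\Pi_\tau(d\mathcal X)$. This has two consequences. First, the law of the covariates does not depend on $\tau$, since the law of the unsigned marks does not. Second, given the covariates, $\mathcal X$ is again Poisson, with its intensity multiplied by $\prod_iu(Z_i)\le1$.

Call $\mathcal X$ regular if no cube has more than $K$ marks. By the second consequence, this fails with probability at most $C\ell^{-d}n^{-\delta(K+1)}=o(1)$. For regular $\mathcal X$, the covariate density lies in $[1/2,2]$ and $\|\mu_{\mathcal X}(t',\cdot)\|_b\le C\rho\ell^{-b}$. The model assumptions therefore hold when $c$ is small. Since $n\ell^d=n^{-\delta}$, the same union bound shows that, with probability $1-o(1)$, no cube contains more than $K$ covariates. Call this event $\mathcal E$.

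*The comparison.* Given the covariates and times, the response density $F_\tau$ is the convolution of $\varphi_\tau$ with a compound Poisson law. Differentiating its characteristic function gives

$$
\partial_\tau F_\tau=\sum_Q\int\prod_iu(Z_i)\{F_\tau(\cdot-v\chi_+)-F_\tau(\cdot-v\chi_-)\}\,d\nu_Q-2\zeta\sum_i\eta(Z_i)^2\mathcal D_{ii}F_\tau,
$$

where $v\chi_\pm$ denotes the vector with entries $v(Z_i)\chi_\pm(T_{ij})$.

On $\mathcal E$, expand both shifts by Taylor's formula with a remainder of order $K$. Cubes without covariates contribute nothing, and the terms of order zero cancel. By Lemma D.3, only the terms of order two survive integration. By (D.1) and $\sum_Qv_Q^2=\eta^2$, their diagonal part cancels the last sum exactly. Hence

$$
\partial_\tau F_\tau=2\zeta\sum_{i\ne i'}\sum_Qv_Q(Z_i)v_Q(Z_{i'})(1-\theta^Q_i\theta^Q_{i'})\mathcal D_{ii'}F_\tau+\mathrm{Rem},
$$

where $\theta_i^Q$ is computed from the covariates in $Q$. By Lemma D.2, the expected $L^1$ norm of the remainder on $\mathcal E$ is $O(\ell^{-d}\rho^K)=o(1)$.

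The bound that Lemma D.2 gives for the main term depends only on the covariates and times. We may therefore average it conditionally on a regular $\mathcal X$, under which the $Z_i$ are i.i.d. with density at most $2$. For each $Q$, Lemma D.3 yields

$$
E\Bigl\{1_{\mathcal E}\sum_{i\ne i':\,Z_i,Z_{i'}\in Q}(1-\theta_i^Q\theta_{i'}^Q)^2\Bigr\}\le C\sum_{M=2}^K(n\ell^d)^MS^{-d+\delta}\le Cn\ell^dS^{-d+\delta}.
$$

Each pair lies in at most $2^d$ cubes. By (D.2), the expected square of the bound for the main term is at most

$$
C\zeta^2p^\kappa nh^d\varrho^dS^\delta=C(\zeta/r)^2S^\delta=o(1).
$$

These bounds are uniform in $\tau$, and the exceptional events contribute $o(1)$ to the distance. Integrating over $\tau$ shows that the $L^1$ distance between the two data distributions tends to zero. Since $\delta$ is arbitrary, the theorem follows. □

## REFERENCES

Aronow, P. M. and Lopatto, P. (2026). Nearly-minimax variance estimation under rough random design. arXiv:2607.13170.

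Cai, T. T. and Yuan, M. (2011). Optimal estimation of the mean function based on discretely sampled functional data: Phase transition. *Ann. Statist.* **39** 2330–2355.

Cardot, H. (2007). Conditional functional principal components analysis. *Scand. J. Statist.* **34** 317–335.

Ding, F., He, S., Jones, D. E. and Huang, J. Z. (2022). Functional PCA with covariate-dependent mean and covariance structure. *Technometrics* **64** 335–345.

Dobriban, E., Mukherjee, R., Robins, J. M. and Wang, Z. (2026). Improved variance estimation in homoskedastic nonparametric random-design regression via a two-scale approach. arXiv:2609.08783.

Hall, P., Müller, H.-G. and Wang, J.-L. (2006). Properties of principal component methods for functional and longitudinal data analysis. *Ann. Statist.* **34** 1493–1517.

Hou, Y. and Li, Z. (2026). Minimax rates for pointwise CATE estimation: The role of design smoothness. arXiv:2610.18623.

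Jiang, C.-R., Lila, E., Aston, J. A. D. and Wang, J.-L. (2022). Eigen-adjusted functional principal component analysis. arXiv:2204.05622.

Jiang, C.-R. and Wang, J.-L. (2010). Covariate adjusted functional principal components analysis for longitudinal data. *Ann. Statist.* **38** 1194–1226.

Li, Y. and Hsing, T. (2010). Uniform convergence rates for nonparametric regression and principal component analysis in functional/longitudinal data. *Ann. Statist.* **38** 3321–3351.

Liebl, D. (2019). Inference for sparse and dense functional data with covariate adjustments. *J. Multivariate Anal.* **170** 315–335.

Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. In *Probability and Statistics: Essays in Honor of David A. Freedman* 335–421. IMS, Beachwood, OH.

Shen, Y., Gao, C., Witten, D. and Han, F. (2020). Optimal estimation of variance in nonparametric regression with random design. *Ann. Statist.* **48** 3589–3618.

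Tropp, J. A. (2016). The expected norm of a sum of independent random matrices: An elementary approach. In *High Dimensional Probability VII* 173–202. Birkhäuser, Cham.

Wang, L., Brown, L. D., Cai, T. T. and Levine, M. (2008). Effect of mean on variance function estimation in nonparametric regression. *Ann. Statist.* **36** 646–664.

Yan, S. and Yao, F. (2026). Functional principal component analysis: Minimax optimality from sparse to dense designs and beyond. arXiv:2611.24228.

Yao, F., Müller, H.-G. and Wang, J.-L. (2005). Functional data analysis for sparse longitudinal data. *J. Amer. Statist. Assoc.* **100** 577–590.

Zhang, X. and Wang, J.-L. (2016). From sparse to dense functional data and beyond. *Ann. Statist.* **44** 2281–2321.
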